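# Loop homology of polyhedral products by Mayer–Vietoris

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dobrinskaya expressed the Pontryagin algebra of a polyhedral product through the Pontryagin algebras of its factors and the homology of certain diagonal arrangements. We give a short, elementary proof. Both sides of her formula satisfy Mayer–Vietoris with respect to the supports of loops, and locally the formula is the Künneth theorem. The proof covers the field case and the torsion-free integral case together. It gives an explicit isomorphism and needs no connectivity hypothesis.

## 1. The theorem

Write $[n]=\{1,\dots,n\}$ and $\mathbb N=\{0,1,2,\dots\}$. Let $K$ be a simplicial complex on $[m]$, and call the elements of $[m]$ *colours*. The polyhedral product of based spaces $X_1,\dots,X_m$ is
$$\mathbf X^K=\Big\{x\in\prod_j X_j:\ \{j:x_j\ne *\}\in K\Big\}.$$

Call a tuple $(Z_1,\dots,Z_m)$ of subsets of $(0,1)$ *admissible* if $\bigcap_{j\in\tau}Z_j=\emptyset$ for every $\tau\subset[m]$ not in $K$. Shrinking the sets preserves admissibility.

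For $I=(i_1,\dots,i_m)\in\mathbb N^m$, let $C_K(I)$ be the space of admissible tuples of finite sets with $|Z_j|=i_j$, topologised by listing each set in increasing order. After identifying $(0,1)$ with $\mathbb R$, these are the configuration spaces of [D]. They carry two operations.

- *Juxtaposition* $C_K(I)\times C_K(I')\to C_K(I+I')$ rescales two configurations into $(0,\frac12)$ and $(\frac12,1)$. It makes $\bigoplus_I H_*(C_K(I))$ an algebra.
- *Doubling* $\mu_{j,k}:C_K(I)\to C_K(I+e_j)$ adds a point of colour $j$ just to the right of the $k$-th point of that colour. Here $e_j$ is the $j$-th basis vector. The distance is specified in Section 3.

Homology has coefficients in a principal ideal domain $R$. Put
$$A_j=H_*(\Omega X_j)=R\cdot1\oplus\bar A_j,\qquad \bar A_j=\tilde H_*(\Omega X_j),\qquad \bar A^I=\bar A_1^{\otimes i_1}\otimes\dots\otimes\bar A_m^{\otimes i_m}.$$

**Theorem.** *Let $X_1,\dots,X_m$ be well-pointed spaces such that each $A_j$ is torsion-free over $R$. There is an isomorphism of graded algebras, natural in the $X_j$,*
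$$\Theta:\ \Big(\bigoplus_{I\in\mathbb N^m}H_*(C_K(I))\otimes\bar A^I\Big)\Big/\!\sim\ \ \xrightarrow{\ \cong\ }\ H_*(\Omega\mathbf X^K).$$
*The relations are spanned by*
$$\mu_{j,k}y\otimes(\cdots\otimes x\otimes x'\otimes\cdots)\ \sim\ y\otimes(\cdots\otimes xx'\otimes\cdots),\tag{1}$$
*where $x,x'$ are the $k$-th and $(k+1)$-st factors of colour $j$. The product on the left juxtaposes configurations and concatenates the tensors of each colour, with the Koszul sign.*

For simply connected $X_j$, with $R$ a field or $\mathbb Z$, this is Dobrinskaya's Theorem 1.1 in [D].

Well-pointed means that the inclusion of the base point is a cofibration. A base point condition is tacit in [D], and some such condition is necessary: a wedge of two contractible spaces need not be simply connected [G].

### Previous work

To my knowledge, the only earlier proof for general $K$ is that of [D, §7]. It starts from the cobar construction on a colimit of bar constructions, rewritten as a complex with three differentials. It then proves surjectivity statements for two nested subcomplexes, using inductions, a polarisation into larger arrangements, and a transversality argument. The sign verifications and the comparison of algebraic with geometric doubling are omitted there.

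Special cases go back to Lemaire [Le], Papadima–Suciu [PS] and Panov–Ray [PR]. Cai [C] gave another proof for flag complexes. For general $K$, Stanton and Vylegzhanin described the additive structure [SV1] and reduced the algebra structure to the case of 1-neighbourly complexes [SV2].

### What is new

The contribution is the proof. Its key observation is that the left side of the theorem is an *exact* functor of the configuration space homology, provided one remembers that points can be deleted as well as doubled. The theorem can therefore be checked locally.

The proof uses only the Künneth theorem, the small simplices theorem [H, Proposition 2.21] and elementary homological algebra. It uses no result of [D], no algebraic or configuration model of a loop space, and no spectral sequence. The map $\Theta$ comes from maps of spaces, so no signs need to be computed. The proof also removes the hypothesis of simple connectivity.

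The tools are classical. Little intervals are due to Boardman–Vogt and May [M], and overlapping ones appear in [D, §4.2] and [DT]. The splitting in Lemma 2 is the Dold–Kan splitting [GJ, III.2], which we reprove. Covering a mapping space according to supports is an idea from nonabelian Poincaré duality [Lu, §5.5.6]. The induction is the Mayer–Vietoris argument of [BT, §5].

## 2. An exact functor

Let $\mathcal O$ be the category with object set $\mathbb N^m$ in which a morphism $f:(i_1,\dots,i_m)\to(n_1,\dots,n_m)$ is a tuple of weakly increasing maps $f_j:[i_j]\to[n_j]$. Call $f$ surjective or injective if every $f_j$ is.

A *module* is a contravariant functor $M$ from $\mathcal O$ to $R$-modules. We write $f^*=M(f)$. In particular, $\mu_{j,k}$ denotes $f^*$ for the surjection $I+e_j\to I$ that hits $k$ twice in colour $j$.

A surjection $f:I\to J$ also gives a map $f_*:\bar A^I\to\bar A^J$, which multiplies the factors in each fibre. Define
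$$F(M)=\Big(\bigoplus_I M(I)\otimes\bar A^I\Big)\Big/\big\langle f^*y\otimes a-y\otimes f_*a:\ f\text{ surjective}\big\rangle .$$
Every surjection is a composite of the elementary ones above, so this is the quotient by the relations (1). The functor $F$ commutes with direct sums and direct limits.

Say that $M$ is *free on* a family of $R$-submodules $N(J)\subset M(J)$ if, for every $I$, the maps $f^*$ give an isomorphism
$$\bigoplus_{J}\ \bigoplus_{f:I\twoheadrightarrow J}N(J)\ \xrightarrow{\ \cong\ }\ M(I).$$

**Lemma 1.** *If $M$ is free on $N$, then $\bigoplus_J N(J)\otimes\bar A^J\to F(M)$ is an isomorphism.*

*Proof.* The inverse sends $g^*y\otimes a$ to $y\otimes g_*a$, for $y\in N(J)$ and $g$ surjective. It respects the relations because $f^*g^*=(gf)^*$ and $(gf)_*=g_*f_*$. ∎

**Lemma 2.** *The functor $F$ is exact.*

*Proof.* We show that every module $M$ is free on submodules $N(J)$ that depend functorially on $M$.

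First let $m=1$. Write $\mu_k$ for $\mu_{1,k}$, and let $\partial_k:M(n)\to M(n-1)$ be induced by the injection that misses $k$. Then
$$\partial_k\mu_k=\mathrm{id},\qquad\text{and}\qquad \partial_l\mu_k=\mu_{k-1}\partial_l,\quad \partial_l\partial_k=\partial_{k-1}\partial_l\quad\text{for } l<k.$$
For $1\le k\le n$ put $N_k(n)=\bigcap_{l<k}\ker\partial_l\subset M(n)$, so that $N_1(n)=M(n)$. Put $N(n)=N_n(n)$ and $N(0)=M(0)$.

For $k<n$, the identities show that $\partial_k$ maps $N_k(n)$ to $N_k(n-1)$, with section $\mu_k$ and kernel $N_{k+1}(n)$. Thus
$$N_k(n)=N_{k+1}(n)\oplus\mu_kN_k(n-1).$$
By induction on $n-k$,
$$N_k(n)=\bigoplus_{r\ge0}\ \bigoplus_{k\le k_1\le\dots\le k_r\le n-r}\mu_{k_1}\cdots\mu_{k_r}N(n-r).$$
The operator $\mu_{k_1}\cdots\mu_{k_r}$ is injective. It equals $f^*$ for the surjection $[n]\to[n-r]$ whose fibre over $l$ has $1+\#\{s:k_s=l\}$ elements. For $k=1$ every surjection occurs exactly once, so $M$ is free on $N$.

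For general $m$, apply this decomposition in the first colour. By naturality, the resulting submodules are modules in the remaining colours, and we repeat.

The functor $M\mapsto N(J)$ is thus a direct summand of the exact functor $M\mapsto M(J)$, so it is exact. Each $\bar A_j$ is torsion-free, hence flat, and so $\bar A^J$ is flat. Lemma 1 now shows that $F$ is exact. ∎

## 3. Little intervals

We replace points by intervals. A point $\xi$ of the space $E(I)$ consists of $i_j$ closed intervals $[a_{jk},b_{jk}]\subset(0,1)$ for each colour $j$, with
$$a_{j1}<b_{j1}\le a_{j2}<b_{j2}\le\cdots ,$$
such that the unions $|\xi|_j=\bigcup_k[a_{jk},b_{jk}]$ form an admissible tuple. The topology is given by the endpoints, and juxtaposition is defined as before.

For $f:I\to J$ in $\mathcal O$, let $f^*:E(J)\to E(I)$ cut the $k$-th interval of colour $j$ into $|f_j^{-1}(k)|$ equal parts, discarding it if the fibre is empty. Thus $\mu_{j,k}$ halves an interval.

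Both $f^*g^*\xi$ and $(gf)^*\xi$ have their $l$-th interval of colour $j$ inside the $g_jf_j(l)$-th interval of $\xi$. Interpolating endpoints linearly gives a homotopy
$$f^*g^*\simeq(gf)^*\quad\text{during which the intervals of colour $j$ stay inside }|\xi|_j.\tag{2}$$

**Comparison with points.** Let $p:E(I)\to C_K(I)$ take left endpoints. For $I=0$ both spaces are a point. Otherwise, for $c\in C_K(I)$, let $2\varepsilon(c)$ be the supremum of those $r$ for which the intervals $[t-r,t+r]$ about the points $t$ of $c$ form a point of $E(I)$. This supremum is positive and 1-Lipschitz in $c$ for the maximum norm.

The intervals $[t,t+\varepsilon(c)]$ therefore define a continuous section $s$ of $p$. Both $\xi$ and $sp(\xi)$ shrink linearly to their intervalwise intersection, so $p$ is a homotopy equivalence. It commutes with juxtaposition. The map $p\mu_{j,k}s$ adds a point at distance $\varepsilon(c)/2$ to the right of the chosen one, and this is the doubling map of Section 1. So we may replace $C_K$ by $E$ in the theorem.

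**Inserting loops.** Loops are parametrised by $[0,1]$, and loop spaces have the compact-open topology. The space $L=\Omega\mathbf X^K$ consists of the tuples $(\omega_j)\in\prod_j\Omega X_j$ whose *supports* $\operatorname{supp}\omega_j=\{t:\omega_j(t)\ne*\}$ form an admissible tuple.

Put $(\Omega\mathbf X)^I=\prod_j(\Omega X_j)^{i_j}$ and define
$$\theta:E(I)\times(\Omega\mathbf X)^I\to L$$
as follows. The $j$-th coordinate of $\theta(\xi;\gamma)$ runs through the loop $\gamma_{jk}$ during $[a_{jk},b_{jk}]$ and rests at the base point at all other times. Then
$$\theta(\mu_{j,k}\xi;\dots,\gamma_{jk},\gamma_{j,k+1},\dots)=\theta(\xi;\dots,\gamma_{jk}\cdot\gamma_{j,k+1},\dots),\tag{3}$$
$$\theta(\xi\xi';\gamma\sqcup\gamma')=\theta(\xi;\gamma)\cdot\theta(\xi';\gamma'),\tag{4}$$
where $\sqcup$ joins the two lists of loops in each colour.

Using the homology cross product, set
$$\Theta(y\otimes a)=\theta_*(y\times a).$$
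By (4), this is a unital algebra map on $\bigoplus_IH_*(E(I))\otimes\bar A^I$. By (3), it respects the relations (1). It remains to prove that the induced linear map $\Theta:F(H_*E)\to H_*(L)$ is bijective. This will also show that the relations span an ideal, since they then span the kernel of an algebra map.

## 4. Proof of the theorem

A *box* is an admissible tuple $U=(U_1,\dots,U_m)$ in which each $U_j$ is a finite, possibly empty, union of open intervals. Put
$$E_U(I)=\{\xi\in E(I):|\xi|_j\subset U_j\text{ for all }j\},\qquad L_U=\{\omega\in L:\operatorname{supp}\omega_j\subset U_j\text{ for all }j\}.$$
The colourwise intersection of two boxes is a box, and
$$E_U(I)\cap E_V(I)=E_{U\cap V}(I),\qquad L_U\cap L_V=L_{U\cap V}.\tag{5}$$

Write $S$ for singular chains. For a set $\mathcal U$ of boxes, define the subcomplexes
$$\mathsf E_{\mathcal U}(I)=\sum_{U\in\mathcal U}S(E_U(I))\subset S(E(I)),\qquad \mathsf L_{\mathcal U}=\sum_{U\in\mathcal U}S(L_U)\subset S(L).$$
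The maps $f^*$ and the homotopies (2) preserve each $E_U$, so $H_*\mathsf E_{\mathcal U}$ is a module.

The map $\theta$ sends $E_U(I)\times(\Omega\mathbf X)^I$ into $L_U$. So each cycle $z$ of $(\Omega\mathbf X)^I$ gives a chain map
$$\mathsf E_{\mathcal U}(I)\to\mathsf L_{\mathcal U},\qquad c\mapsto\theta_*(c\times z),\tag{6}$$
which raises degree by $\deg z$. Its effect on homology depends only on the class of $z$. By (3), these maps induce
$$\Theta_{\mathcal U}:F(H_*\mathsf E_{\mathcal U})\to H_*\mathsf L_{\mathcal U}.$$
We show that $\Theta_{\mathcal U}$ is always bijective, and that it is $\Theta$ when $\mathcal U$ contains all boxes.

**Step 1: one box.** Let $U_j$ have $n_j$ components, ordered from left to right, and put $J=(n_1,\dots,n_m)$. Inside $U$, admissibility is automatic.

A point of $E_U(I)$ determines a morphism $f:I\to J$, recording which component contains each interval. The points with a given $f$ form a nonempty convex set, open in $E_U(I)$. Hence $H_*(E_U(I))$ is concentrated in degree $0$ and has basis $\mathcal O(I,J)$. Morphisms act by precomposition.

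Every morphism factors uniquely as a surjection followed by an injection. So this module is free on the spans of the injections, and Lemma 1 gives
$$F(H_*E_U)=\bigoplus_I\ \bigoplus_{f:I\hookrightarrow J}\bar A^I .$$

On the other side, restricting loops to the closures of the components gives a homeomorphism $L_U\cong(\Omega\mathbf X)^J$. The $A_j$ are torsion-free, so the Künneth theorem gives
$$H_*(L_U)=\bigotimes_j(R\cdot1\oplus\bar A_j)^{\otimes n_j}=\bigoplus_I\ \bigoplus_{f:I\hookrightarrow J}\bar A^I .$$
Here the summand indexed by $f$ has $1$ in the positions outside the image of $f$.

Suppose that $\xi$ determines an injection $f$. Expanding each interval to fill its component deforms $\theta(\xi;-)$ to the map $(\Omega\mathbf X)^I\to(\Omega\mathbf X)^J$ that inserts constant loops outside the image of $f$. Thus $\Theta_{\{U\}}$ is the identity in these two decompositions.

**Step 2: any set of boxes.** For finite $\mathcal U$, use induction on the number of boxes. The empty set is trivial. Write $\mathcal U=\mathcal V\sqcup\{U\}$ and put $\mathcal W=\{V\cap U:V\in\mathcal V\}$. Both $\mathcal V$ and $\mathcal W$ have fewer elements than $\mathcal U$.

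Our complexes are spanned by singular simplices, so (5) gives short exact sequences
$$0\to\mathsf E_{\mathcal W}(I)\to\mathsf E_{\mathcal V}(I)\oplus\mathsf E_{\{U\}}(I)\to\mathsf E_{\mathcal U}(I)\to0,$$
$$0\to\mathsf L_{\mathcal W}\to\mathsf L_{\mathcal V}\oplus\mathsf L_{\{U\}}\to\mathsf L_{\mathcal U}\to0.$$
The maps $f^*$ are compatible with the first sequence, so its long exact homology sequence is a sequence of modules. By Lemma 2, it stays exact after applying $F$.

Each map (6) is a map from the first short exact sequence to the second. Hence $\Theta_{\mathcal W}$, $\Theta_{\mathcal V}\oplus\Theta_{\{U\}}$ and $\Theta_{\mathcal U}$ form a map of long exact sequences. The first two are bijective by induction and Step 1. By the five lemma, so is $\Theta_{\mathcal U}$.

For infinite $\mathcal U$, take the direct limit over its finite subsets.

**Step 3: all boxes.** Let $\mathcal U$ be the set of all boxes. We must show that the inclusions $\mathsf E_{\mathcal U}(I)\subset S(E(I))$ and $\mathsf L_{\mathcal U}\subset S(L)$ are homology isomorphisms. We use the following fact.

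> $(*)$ Every admissible tuple of compact subsets of $(0,1)$ lies in a box.

Indeed, by compactness, the open $\delta$-neighbourhoods of these sets lie in $(0,1)$ and are admissible for small $\delta>0$. They have finitely many components, since each component has length at least $2\delta$.

By $(*)$, the open sets $E_U(I)$ cover $E(I)$. The small simplices theorem says that the chains subordinate to an open cover compute homology. This settles the first inclusion.

The sets $L_U$ need not be open, so we enlarge them. Since $X_j$ is well-pointed, there is a retraction
$$(h_j,u_j):X_j\times[0,1]\to (X_j\times\{0\})\cup(\{*\}\times[0,1]).$$
Then $h_j$ is a based homotopy from the identity to a map that sends the open neighbourhood $W_j=\{x:u_j(x,1)>0\}$ of $*$ to $*$. Put
$$L'_U=\{\omega\in L:\ \omega_j([0,1]\setminus U_j)\subset W_j\text{ for all }j\}\ \supset\ L_U .$$
These sets are open. They cover $L$, by $(*)$ applied to the compact sets $\omega_j^{-1}(X_j\setminus W_j)\subset\operatorname{supp}\omega_j$. So in the chain of inclusions
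$$\mathsf L_{\mathcal U}\xrightarrow{\ \alpha\ }\sum_U S(L'_U)\xrightarrow{\ \beta\ }S(L),$$
the map $\beta$ is a homology isomorphism.

Composing loops with the $h_j$ never enlarges supports. It therefore defines a deformation of $L$ that preserves each $L_U$. Its final map sends $L'_U$ into $L_U$, and so gives a chain map $\rho:\sum_US(L'_U)\to\mathsf L_{\mathcal U}$. The deformation gives chain homotopies $\rho\alpha\simeq\mathrm{id}$ and $\beta\alpha\rho\simeq\beta$. Thus $\alpha$ and $\rho$ are inverse on homology, which settles the second inclusion.

Hence $\Theta$ is identified with $\Theta_{\mathcal U}$, which is bijective by Step 2. The theorem is proved. ∎

## Appendix. Agreement with the cellular description

This appendix is not used above. In [D, §4], the product and doubling on $H_*(C_K)$ are also described by a small chain complex. We check that the two descriptions agree, so the theorem holds with either one.

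Let $T_K$ be the tensor algebra on the nonempty faces $\sigma\in K$, with $\deg\sigma=|\sigma|-1$ and differential
$$d\sigma=\sum_{\sigma=\sigma_1\sqcup\sigma_2,\ \sigma_i\neq\emptyset}(-1)^{\epsilon(\sigma_1,\sigma_2)+|\sigma_1|}(\sigma_1|\sigma_2).$$
Here $\epsilon(\sigma_1,\sigma_2)$ counts the pairs $(a,b)\in\sigma_1\times\sigma_2$ with $a>b$. Let $T_K(I)$ be spanned by the words in which each colour $j$ occurs $i_j$ times. The chain map $\mu^T_{j,k}$ of [D] replaces the letter $\{j\}\sqcup\tau$ containing the $k$-th occurrence of $j$ by
$$\sum_{\tau=\tau_1\sqcup\tau_2}(-1)^{\epsilon(\tau_1,\tau_2)}\big(\{j\}\sqcup\tau_1\,\big|\,\{j\}\sqcup\tau_2\big).$$

**Proposition.** *There are isomorphisms $H_*(T_K(I))\cong H_*(C_K(I))$ taking concatenation to juxtaposition and $\mu^T_{j,k}$ to $\mu_{j,k}$.*

*Proof.* Match the $k$-th occurrence of $j$ in a word $w$ with the $k$-th point, or interval, of colour $j$. The letters of $w$ then divide the points into ordered blocks. Let $C_w\subset C_K(I)$ and $E_w\subset E(I)$ be the sets where each block lies strictly to the left of the next. Admissibility is automatic there, so both sets are nonempty and convex.

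Let $T_w$ be spanned by the words that refine $w$. It is the cellular chain complex of a product of permutohedra, so it has the homology of a point. The augmentation sends each word of degree $0$ to $1$.

The acyclic carrier theorem [Mu, §13] says that, on a free complex, an augmentation-preserving chain map with a given acyclic carrier exists and is unique up to chain homotopy. It gives such a map $\kappa:T_K(I)\to S(E(I))$ with $\kappa(T_w)\subset S(E_w)$. Each restriction $p\kappa:T_w\to S(C_w)$ is a homology isomorphism.

The open sets $C_w$ cover $C_K(I)$. If $w$ and $w'$ have no common refinement, then $C_w\cap C_{w'}=\emptyset$ and $T_w\cap T_{w'}=0$. Otherwise these intersections are $C_{w''}$ and $T_{w''}$, where $w''$ is the coarsest common refinement. The induction of Step 2 therefore shows that $p\kappa$ is a homology isomorphism on all of $T_K(I)$.

The chain maps $w\otimes w'\mapsto\kappa(w|w')$ and $w\otimes w'\mapsto\kappa(w)\cdot\kappa(w')$ are both carried by $E_{(w|w')}$, so they are chain homotopic. Likewise, $\kappa\mu^T_{j,k}(w)$ and $\mu_{j,k}\kappa(w)$ are carried by a common convex subset of $E(I+e_j)$. It is defined like $E_w$, with both halves of the doubled interval placed in the block of the original. So these two chain maps are also chain homotopic. ∎
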